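# Flagged multiple categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala and Francis identified Segal sheaves on $\Theta_n$ with flags of $(\infty,i)$-categories. We extend their theorem to Segal objects whose directions of composition form any finite poset, with coefficients in any exact $\infty$-category. This covers all $n$-uple Segal spaces and all $n$-categories internal to $(\infty,k)$-categories, with no hypothesis on companions. The main step is a univalent completion for such objects, which exists precisely when the coefficients are exact. Lastly, we prove the conjecture of Ayala and Francis on gaunt colimits.

## Introduction

A Segal object remembers more than the higher category it presents. For Segal sheaves on $\Theta_n$, Ayala and Francis [AF] showed that the extra information is a flag $C_0\to\dots\to C_n$, where $C_i$ is an $(\infty,i)$-category and $C_i\to C_j$ is $i$-connective. Many Segal objects are not globular, however:

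- rings have both homomorphisms and bimodules between them;
- manifolds have both smooth maps and bordisms between them;
- spans of spans compose in two independent directions.

The strongest extension of [AF] known to us is due to Loubaton [Lo]. It allows $n=\omega$, and it treats those $n$-categories internal to $(\infty,k)$-categories that have enough companions. Here we allow any number of directions and assume nothing about companions. Informally, the results are these.

1. (Theorem 0.6) Every Segal object, of any finite shape, has a univalent completion. The map to the completion is surjective on cells and fully faithful on top cells.
2. (Theorem 0.10) A Segal object is the same as a flag of univalent objects, indexed by the types of its cells. The theorem of [AF] is the case of a linear order, with coefficients in spaces.
3. (Theorem 0.14) Flagged $(\infty,n)$-categories are the presheaves on $\mathsf{Cat}_n$ with descent for gaunt colimits, as conjectured in [AF].

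The proofs do not use the theorems of [AF] or [Lo].

### Conventions

We use the foundations in [HTT]. A finitely complete $\infty$-category $\mathcal X$ is *regular* if Čech nerves have realizations that are stable under base change. It is *exact* if, in addition, every groupoid object is effective. Examples include all $\infty$-topoi, hypercomplete or not, and all stable $\infty$-categories. Effective epimorphisms are called *covers*.

After enlarging the universe, a regular $\mathcal X$ embeds fully faithfully in an $\infty$-topos, by a functor that preserves finite limits and preserves and reflects covers [St, §2.1]. We compute limits and realizations in this $\infty$-topos. If $\mathcal X$ is exact, it is closed there under realizations of groupoid objects. **We fix an exact $\mathcal X$**, unless stated otherwise.

For a finite set $U$, a *$U$-simplicial object* is a presheaf on $\Delta^U$. We evaluate it on $U$-simplicial sets by taking limits, and we write $\boxtimes$ for the external product. Variables that are not displayed are set to $[0]$. In particular, $X_0$ is the value at $([0],\dots,[0])$.

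### 0.1. Setup and main results

Let $I$ be a poset in which each element has finitely many predecessors. An *ideal* is a finite downward closed subset of $I$. The ideals form a poset $\mathcal J(I)$.

**Definition 0.1.** For finite $I$, a *Segal $I$-object* is an $I$-simplicial object $X$ of $\mathcal X$ such that:

- $X$ satisfies the Segal condition in each variable;
- for $i<j$, the restriction of $X$ to $p_i=0$ is constant in the variable $p_j$.

These form an $\infty$-category $\mathsf{Seg}_I$. Setting the variables outside an ideal $S$ to $[0]$ gives a restriction $X|_S\in\mathsf{Seg}_S$. For infinite $I$, put $\mathsf{Seg}_I=\lim_S\mathsf{Seg}_S$.

**Example 0.2.** An antichain of size $n$ gives $n$-uple Segal objects. The chain $\langle n\rangle=\{1<\dots<n\}$ gives $n$-fold Segal objects. There is an equivalence
$$\mathsf{Seg}_{\langle n\rangle}\simeq\mathsf{Shv}(\Theta_n;\mathcal X)$$
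with Segal sheaves on $\Theta_n$, compatible with cells and with completeness. This is proved for $\infty$-topoi in [Ha]. It restricts to $\mathcal X$ because every value of a Segal object is a finite limit of its values on cells.

For a finite subset $U\subset I$, let $c_U=\boxtimes_{i\in U}\Delta[1]$, and let $\partial c_U$ be the boundary of this cube. Thus $\partial c_\emptyset=\emptyset$.

**Definition 0.3.** Let $S$ be an ideal. A morphism $f\colon X\to Y$ is *$S$-surjective* if
$$f_S\colon X(c_S)\longrightarrow X(\partial c_S)\times_{Y(\partial c_S)}Y(c_S)$$
is a cover, and *$S$-Cartesian* if $f_S$ is an equivalence. It is *cellwise surjective* if it is $S$-surjective for every ideal $S$. For finite $I$, it is a *trivial fibration* if it is cellwise surjective and $I$-Cartesian.

Let $M$ be a nonempty finite set, and let $V$ be a set or an object of $\mathcal X$. The *codiscrete* $M$-simplicial object on $V$ is
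$$\nabla_MV(\mathbf p)=V^{\prod_{i\in M}\{0,\dots,p_i\}}.$$
The functor $\nabla_M$ is right adjoint to $W\mapsto W_0$, so $\nabla_MV(A)=V^{A_0}$. Put $E_M=\nabla_M\{0,1\}$. When $M$ is a singleton, this is the nerve $E$ of the free isomorphism.

**Definition 0.4.** Let $I$ be finite, let $S\subsetneq I$ be an ideal, and let $M$ be the set of minimal elements of $I\setminus S$. Put
$$\mathsf{Iso}_SX=X(c_S\boxtimes E_M)\times_{X(\partial c_S\boxtimes E_M)}X(\partial c_S).$$
This is a finite limit of values of $X$, by Lemma 2.1. We call $X$ *$S$-univalent* if the degeneracy $X(c_S)\to\mathsf{Iso}_SX$ is an equivalence, and *univalent* if this holds for all ideals $S\subsetneq I$. The univalent objects span $\mathsf{Cat}_I\subset\mathsf{Seg}_I$.

**Example 0.5.**

1. Let $I=\langle n\rangle$ and $S=\langle i\rangle$. Then $M=\{i+1\}$, and $X(\partial c_S\boxtimes-)$ is constant at the object of parallel pairs of $(i-1)$-cells. So univalence is the usual completeness condition, and $\mathsf{Cat}_{\langle n\rangle}$ is the $\infty$-category $\mathsf{Cat}_n$ of $(\infty,n)$-categories in $\mathcal X$. A functor is $i$-connective in the sense of [AF] when it is $\langle l\rangle$-surjective for all $l\le i$.

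2. Let $I=\{h,v\}$ be an antichain. Then $\mathsf{Iso}_{\{h\}}X$ consists of the vertically invertible squares with degenerate vertical sides. By the proof of Lemma 2.1(b), $\mathsf{Iso}_\emptyset X$ consists of the squares that are invertible in both directions and have two degenerate sides at a chosen corner. These are homotopy coherent versions of Campbell's *gregarious equivalences* [Ca]. The corresponding univalence condition for double bicategories appears in [ANST] and [RWAN]. The use of cellwise surjections as equivalences also appears in [Ca] and [ANST], and goes back to Makkai.

The next theorem is proved in §2.

**Theorem 0.6.** *Let $I$ be finite.*

1. *The inclusion $\mathsf{Cat}_I\subset\mathsf{Seg}_I$ has a left adjoint $L$, and $L$ inverts trivial fibrations. A morphism $X\to C$ with univalent target exhibits $C$ as $LX$ if and only if it is a trivial fibration.*
2. *Conversely, suppose that $\mathcal X$ is only regular and that $I\ne\emptyset$. If every Segal $I$-object admits a trivial fibration to a univalent one, then $\mathcal X$ is exact.*

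**Remark 0.7.** By part (1), $\mathsf{Cat}_I$ is the localization of $\mathsf{Seg}_I$ at the trivial fibrations. So Definition 0.3 determines Definition 0.4.

The stronger condition of completeness in each variable, used for instance in [KN], would make the theorem false. Let $X$ be the nerve of a nontrivial discrete group $G$ in direction $h$, constant in direction $v$. Its three objects of isomorphisms are $*$, $G$ and $*\times_G*=*$, so $X$ is univalent. Every trivial fibration from $X$ to a univalent object is therefore an equivalence. Yet $X$ is not complete in direction $h$.

This example also shows that restriction need not preserve univalence. A flag must therefore record completions of restrictions. We index these by chains, a device borrowed from the reconstruction of stratified objects [AMR].

Let $\mathsf{Seg}_\bullet\to\mathcal J(I)^{\mathrm{op}}$ be the coCartesian fibration classified by restriction. A morphism $(S,X)\to(R,Y)$ in it consists of an inclusion $R\subset S$ and a map $X|_R\to Y$. Let $\mathrm{sd}\,\mathcal J(I)$ be the poset of nonempty finite chains of ideals, ordered by inclusion.

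**Definition 0.8.** A *flagged $I$-category* is a lift
$$C\colon\mathrm{sd}\,\mathcal J(I)\longrightarrow\mathsf{Seg}_\bullet$$
of the functor $\min\colon\mathrm{sd}\,\mathcal J(I)\to\mathcal J(I)^{\mathrm{op}}$ that satisfies the following.

- **(F1)** Each $C_\sigma$ is univalent.
- **(F2)** For $R\subsetneq\min\sigma$, the map $C_\sigma|_R\to C_{R,\sigma}$ is a trivial fibration, and hence a univalent completion.
- **(F3)** For $R\subsetneq S$, the map $C_R\to C_{R,S}$ is $R$-surjective.

These lifts span a full subcategory $\mathsf{fCat}_I$ of the $\infty$-category of all lifts.

By (F2), every term of a flag is determined by the terms $C_S\in\mathsf{Cat}_S$. The longer chains serve to record the maps between these and their coherences.

**Example 0.9.** Take $\mathcal X=\mathsf{Spaces}$ and the antichain $I=\{h,v\}$. A flagged $I$-category consists of:

- a space $O$, two $\infty$-categories $H$ and $V$, and a univalent double Segal space $D$;
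- surjections from $O$ to $H^\simeq$, to $V^\simeq$ and to $D_0$;
- full functors $H\to L(D|_{\{h\}})$ and $V\to L(D|_{\{v\}})$ under $O$.

We can now state the main result. Its proof is in §3.1.

**Theorem 0.10.** *For every $I$ and every exact $\mathcal X$, there is an equivalence*
$$\Phi\colon\mathsf{Seg}_I\xrightarrow{\ \simeq\ }\mathsf{fCat}_I,\qquad \Phi(X)_S=L(X|_S).$$

### 0.2. Two corollaries

For a linear order, the chains can be dispensed with. Write $X_{\le i}=X|_{\langle i\rangle}$.

**Corollary 0.11.** *Let $n\le\omega$. The functor $X\mapsto(L(X_{\le i}))_i$ is an equivalence from $\mathsf{Shv}(\Theta_n;\mathcal X)$ to the $\infty$-category of sequences $C_0\to C_1\to\cdots$, indexed by the finite $i\le n$, in which $C_i\in\mathsf{Cat}_i$ and each $C_i\to C_j$ is $i$-connective. For $\mathcal X=\mathsf{Spaces}$, the inverse is the restricted Yoneda functor.*

For spaces this is the main theorem of [AF] when $n<\omega$, and it is contained in [Lo] when $n=\omega$.

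Next let $I=\langle k\rangle\sqcup\langle n\rangle$, with $k<\omega$ and $n\le\omega$. Its ideals are the sets $S_{ij}=\langle i\rangle\sqcup\langle j\rangle$.

**Corollary 0.12.** *The $\infty$-category $\mathsf{Shv}(\Theta_n;\mathsf{Cat}_k)$ is equivalent to the full subcategory of $\mathsf{fCat}_I$ on those flags for which $C_{S_{ij}}\to C_{S_{ij},S_{kj}}$ is an equivalence whenever $i<k$.*

*For $n=1$, it is equivalent to the $\infty$-category of triples consisting of $V\in\mathsf{Cat}_k$, $D\in\mathsf{Cat}_I$, and a cellwise surjection $V\to D|_{S_{k0}}$.*

**Remark 0.13.** Loubaton [Lo] works with $\mathcal X=\mathsf{Spaces}$ and with the objects of $\mathsf{Shv}(\Theta_n;\mathsf{Cat}_k)$ that have enough companions. He identifies these with suitably surjective sequences $A_0\to\dots\to A_n$, where $A_i$ is an $(\infty,k+i)$-category. He also shows that the nerve of any such sequence has enough companions, so the hypothesis is needed for his conclusion.

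Corollary 0.12 classifies all the objects, by letting the terms of the flag be univalent double categories. For $k>0$, we do not rederive his globular description of the objects that have companions.

### 0.3. The conjecture of Ayala and Francis

Take $\mathcal X=\mathsf{Spaces}$ and $n<\omega$. Following [AF], a small cocone in $\mathsf{Cat}_n$ is a *gaunt colimit diagram* if each functor $(-)_{\le i}\colon\mathsf{Cat}_n\to\mathsf{Cat}_i$, for $0\le i\le n$, carries it to a colimit diagram. Write $\mathsf{fCat}_n$ for the $\infty$-category of sequences in Corollary 0.11. It contains $\mathsf{Cat}_n$ by way of $C\mapsto(C_{\le i})_i$.

**Theorem 0.14.**

1. *A small cocone in $\mathsf{Cat}_n$ is a gaunt colimit diagram if and only if it is a colimit diagram in $\mathsf{Shv}(\Theta_n)$.*
2. *Restricted Yoneda identifies $\mathsf{fCat}_n$ with the full subcategory of $\mathsf{PShv}(\mathsf{Cat}_n)$ on the presheaves that send gaunt colimit diagrams to limit diagrams.*

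Part (2) is the conjecture of [AF]. We prove both parts in §3.4.

## 1. Comparing a Segal object with its boundary

Throughout §§1–2, the poset $I$ is finite.

### 1.1. Surjectivity on cells

**Lemma 1.1.** *Let $X\xrightarrow fY\xrightarrow gZ$ be morphisms in $\mathsf{Seg}_I$, and let $S$ be an ideal.*

- **(a)** *If $f$ is cellwise surjective, then $X(\partial c_S)\to Y(\partial c_S)$ is a cover.*
- **(b)** *The $S$-surjective maps are closed under composition and base change. So are the $S$-Cartesian maps.*
- **(c)** *If $g$ is $S$-Cartesian, then $f$ is $S$-surjective (respectively, $S$-Cartesian) if and only if $gf$ is.*
- **(d)** *If $f$ is cellwise surjective, then $g$ is $S$-surjective if and only if $gf$ is. If $f$ is moreover $S$-Cartesian, then $g$ is $S$-Cartesian if and only if $gf$ is.*

*Proof.* (a) Each face of $c_S$ spans a set of directions $U\subset S$. Call the largest ideal contained in $U$ the *type* of the face. We build $\partial c_S$ from the empty set one type $R\subsetneq S$ at a time, in an order compatible with inclusion.

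Let $M$ be the set of minimal elements of $S\setminus R$, and let $N=S\setminus(R\cup M)$. A face has type $R$ exactly when $R\subset U$ and $U\cap M=\emptyset$. So the stage $R$ attaches, for each $\epsilon\in\{0,1\}^M$, the face $c_R\boxtimes\epsilon\boxtimes c_N$ along $\partial c_R\boxtimes\epsilon\boxtimes c_N$.

Every element of $N$ lies above an element of $M$. Hence $X$ and $Y$ are constant in the $N$-variables once the $M$-variables are $[0]$. For each attachment $A\subset A'$, the map $X(A')\to X(A)\times_{Y(A)}Y(A')$ is therefore a base change of the cover $f_R$. By induction, each $X(A')\to Y(A')$ is a cover.

(b)–(d) Stability under base change is formal. The map $(gf)_S$ is the composite of $f_S$ with the base change of $g_S$ along $X(\partial c_S)\to Y(\partial c_S)$. This gives (b) and (c). For (d), use (a), cancellation for covers, and the fact that base change along a cover detects covers and equivalences. ∎

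### 1.2. An adjunction

For a downward closed subset $\mathcal K\subset\mathcal J(I)$, put $\mathsf{Seg}_{\mathcal K}=\lim_{S\in\mathcal K}\mathsf{Seg}_S$. Write $\partial I$ for the set of proper ideals, and $\partial\colon\mathsf{Seg}_I\to\mathsf{Seg}_{\partial I}$ for restriction.

**Lemma 1.2.** *The functor $\partial$ has a fully faithful right adjoint. Moreover, $\partial$ is a Cartesian fibration whose Cartesian morphisms are the $I$-Cartesian maps.*

*Proof.* For a subset $U\subset I$, let $tU$ be the largest ideal contained in $U$. Let $\mathcal S_U$ be the $\infty$-category of $U$-simplicial objects obtained by extending a Segal $tU$-object constantly in the remaining variables.

The constancy conditions ensure that restriction carries $\mathcal S_U$ to $\mathcal S_{U'}$ for $U'\subset U$. The functor $\mathcal S_U\to\mathcal S_{tU}$ is an equivalence. So the diagram $U\mapsto\mathcal S_U$ is right Kan extended from the ideals, and $\mathsf{Seg}_{\partial I}\simeq\lim_{U\subsetneq I}\mathcal S_U$.

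Given a compatible family $Z=(Z_U)$, put
$$\kappa Z(\mathbf p)=\lim_{U\subsetneq I}\ Z_U(\mathbf p|_U)^{\prod_{i\notin U}\{0,\dots,p_i\}}.$$
The $U$-th term is the right Kan extension of $Z_U$ to $\Delta^I$. Hence $\mathrm{Map}(X,\kappa Z)\simeq\mathrm{Map}(\partial X,Z)$. Each term is Segal in every variable, so $\kappa Z$ is too.

When $p_i=0$, the map from the $U$-th term to the $(U\setminus i)$-th term is an equivalence. The limit may then be taken over subsets of $I\setminus i$, where it equals $Z_{I\setminus i}$. This object is constant in each variable $j>i$. Thus $\kappa Z\in\mathsf{Seg}_I$, and the counit $\partial\kappa Z\to Z$ is an equivalence.

Since $\partial$ preserves pullbacks, each map $Z\to\partial Y$ has the Cartesian lift $Y\times_{\kappa\partial Y}\kappa Z\to Y$. So $f\colon X\to Y$ is Cartesian if and only if $X\to Y\times_{\kappa\partial Y}\kappa\partial X$ is an equivalence. This map is always an equivalence where some $p_i=0$. By the Segal conditions, it remains only to test it on $c_I$. There it is $f_I$, because $\kappa\partial X(c_I)=X(\partial c_I)$. ∎

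## 2. Univalent completion

We complete one type of cell at a time, beginning with the largest. Each step is a relative, multisimplicial form of Rezk's completion [Re, §14]. For the globular theory in an $\infty$-topos, see [Lu, §1].

### 2.1. Isomorphisms

Let $M$ be a nonempty finite set, and write $\nabla=\nabla_M$. Call a map $W\to W'$ of $M$-simplicial objects *fully faithful* if $W\simeq W'\times_{\nabla W'_0}\nabla W_0$. Write $W^A(\mathbf p)=W(\Delta[\mathbf p]\times A)$.

**Lemma 2.1.** *Let $W$ be an $M$-simplicial object that is Segal in each variable, and let $P$ be a finite pointed set.*

- **(a)** *Evaluation at the base point, $W^{\nabla P}\to W$, is fully faithful.*
- **(b)** *The simplicial object $[k]\mapsto W(\nabla\{0,\dots,k\})$ is a groupoid object, and its terms are finite limits of values of $W$.*

*Proof.* Call a map of multisimplicial sets a *Segal equivalence* if it is inverted by every multisimplicial space that is Segal in each variable. By the Yoneda lemma, $W$ inverts such maps. We use the following criterion.

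> $(*)$ Suppose that for some direction $i$, and for all fixed values of the other variables, $A\to A'$ is a categorical equivalence of simplicial sets that is bijective on vertices. Then $A\to A'$ is a Segal equivalence.

Writing mapping spaces as ends over the other variables reduces $(*)$ to one variable. Every Segal space $Z$ has a fully faithful map to a complete Segal space $\widehat Z$ [Re, §14]. Thus
$$Z(A)\simeq\widehat Z(A)\times_{\widehat Z_0^{A_0}}Z_0^{A_0}.$$
Complete Segal spaces invert categorical equivalences [JT], and this proves $(*)$.

Note that if all variables but one are fixed, $\nabla P$ is the nerve of a contractible groupoid.

(a) Let $A=\Delta[\mathbf p]$. For $U\subset M$, let $A^U\subset A$ be obtained by replacing the factors indexed by $U$ with their sets of vertices. We must show that
$$(A\times*)\cup(A^M\times\nabla P)\longrightarrow A\times\nabla P$$
is a Segal equivalence. Removing the elements of $M$ one at a time exhibits this map as a composite of pushouts of the inclusions
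$$(A^U\times*)\cup(A^{U\cup\{i\}}\times\nabla P)\longrightarrow A^U\times\nabla P,\qquad i\notin U.$$
In direction $i$, such an inclusion is the pushout-product of the inclusion of a $0$-skeleton with a trivial cofibration of the Joyal model structure. It is therefore a categorical equivalence, and it is bijective on vertices. Apply $(*)$.

(b) Let $e$ be $\Delta[3]$ with the edges $02$ and $13$ each collapsed to a point. This finite simplicial set has two vertices and is categorically equivalent to a point. Choose one vertex as base point.

For a pointed set $Z$, there is a unique map $e\wedge Z\to\nabla_{\{i\}}Z$ that is the identity on vertices. It is natural in $Z$. It is a categorical equivalence, since both sides are categorically equivalent to a point. By $(*)$, the map
$$e\wedge\nabla_{M\setminus i}P\longrightarrow\nabla_MP$$
is a Segal equivalence. Here the smash product is external, and $\nabla_\emptyset P=P$.

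Smashing with $e$ in a new variable preserves pointed Segal equivalences, because $e\wedge Z$ is formed from $e\boxtimes Z$, $e$ and $Z$ by pushouts along monomorphisms. By induction we obtain a Segal equivalence $F\wedge P\to\nabla P$, natural in $P$, where $F=e^{\wedge M}$ is finite.

So $W(\nabla P)$ is the fiber product over $W_0$ of copies of $W(F)$ indexed by $P\setminus*$. This is a finite limit of values of $W$. It also follows that
$$W(\nabla(P\vee Q))\simeq W(\nabla P)\times_{W_0}W(\nabla Q),$$
which is the groupoid condition [HTT, 6.1.2.6]. ∎

**Lemma 2.2.** *Let $S\subsetneq I$ be an ideal. Let $f\colon X\to Y$ be $R$-Cartesian for every ideal $R\supsetneq S$.*

- **(a)** *If $X$ and $Y$ are $S$-univalent, then $f_S$ is a monomorphism.*
- **(b)** *If $f$ is cellwise surjective and $S$-Cartesian, then $X$ is $S$-univalent if and only if $Y$ is.*

*Proof.* Let $M$ be the set of minimal elements of $I\setminus S$. Consider the map of $M$-simplicial objects
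$$g\colon W=X(c_S\boxtimes-)\longrightarrow W'=X(\partial c_S\boxtimes-)\times_{Y(\partial c_S\boxtimes-)}Y(c_S\boxtimes-).$$
For $U\subset M$, the set $S\cup U$ is an ideal, and $\partial c_{S\cup U}=(\partial c_S\boxtimes c_U)\cup(c_S\boxtimes\partial c_U)$. Hence $g_U=f_{S\cup U}$, which is an equivalence when $U\neq\emptyset$.

Build each cube from its vertices by attaching faces. This shows that $W\to W'\times_{\nabla W'_0}\nabla W_0$ is an equivalence on every $c_U$. By the Segal conditions, it is an equivalence.

Now evaluate on $E_M$ and base change along $X(\partial c_S)\to X(\partial c_S\boxtimes E_M)$. The result is an equivalence, compatible with degeneracies,
$$\mathsf{Iso}_SX\simeq\bigl(X(\partial c_S)\times_{Y(\partial c_S)}\mathsf{Iso}_SY\bigr)\times_{W'_0\times W'_0}(W_0\times W_0).$$
The map $W_0\to W_0'$ here is $f_S$.

In case (a), this says that the diagonal $W_0\to W_0\times_{W'_0}W_0$ is an equivalence. In case (b), it says that the degeneracy for $X$ is the base change of the degeneracy for $Y$ along $X(\partial c_S)\to Y(\partial c_S)$. That map is a cover by Lemma 1.1(a). ∎

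### 2.2. The construction

We first complete the objects, relative to a base. Let $J$ be a nonempty finite poset. Let $M$ be its set of minimal elements, and let $N=J\setminus M$. We regard $\nabla V=\nabla_MV$ as a Segal $J$-object that is constant in the $N$-variables.

A nonempty ideal $R\subset J$ contains some $m\in M$. The inclusion $\partial c_R\subset c_R$ is a bijection where $p_m=0$, and $\nabla V$ is right Kan extended from there. So $\nabla V(c_R)\simeq\nabla V(\partial c_R)$. It follows that

> $(**)$ every base change of a map $\nabla V\to\nabla V'$ is $R$-Cartesian for all ideals $R\ne\emptyset$.

For a map $X\to B$ in $\mathsf{Seg}_J$, put $\mathsf{Iso}(X/B)=X(E_M)\times_{B(E_M)}B_0$. Viewing $[k]$ as a set, define
$$Q_k=X^{\nabla[k]}\times_{B^{\nabla[k]}}B,$$
where the exponentials are formed separately for each value of the $N$-variables. Let $O_k$ be the $N$-simplicial object obtained from $Q_k$ by setting the $M$-variables to $[0]$. Let $H_k=(Q_k)_0$, regarded as a constant $N$-simplicial object. Degeneracy gives a map $H_k\to O_k$. Put
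$$G_k=Q_k\times_{\nabla O_k}\nabla H_k,\qquad \Lambda(X/B)=|G_\bullet|.$$

The object $O_0$ is constant by Definition 0.1, so $G_0=X$. We obtain a functorial factorization $X\to\Lambda(X/B)\to B$. The functor $(X\to B)\mapsto G_\bullet$ preserves finite limits. If $X\to B$ is an equivalence, then $G_\bullet$ is constant at $X$.

**Proposition 2.3.** *Let $Y=\Lambda(X/B)$.*

- **(a)** *$Y$ is a Segal $J$-object with values in $\mathcal X$.*
- **(b)** *The map $X_0\to Y_0$ is a cover, and $X\to Y$ is $R$-Cartesian for every ideal $R\neq\emptyset$.*
- **(c)** *The degeneracy $Y_0\to\mathsf{Iso}(Y/B)$ is an equivalence.*

*Proof.* Fully faithful maps are closed under limits. By Lemma 2.1(a), each vertex of $[k]$ therefore gives an equivalence $Q_k\simeq X\times_{\nabla X_0}\nabla O_k$, and hence
$$G_k\simeq X\times_{\nabla X_0}\nabla H_k.$$
So $G_\bullet\to\nabla H_\bullet$ is a Cartesian transformation of simplicial objects. By Lemma 2.1(b), $H_\bullet$ is a groupoid object in $\mathcal X$. Each $G_\bullet(\mathbf p)$ is thus a groupoid object in $\mathcal X$. By exactness, $Y$ takes values in $\mathcal X$.

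We have $Y_0=|H_\bullet|$, so $X_0\to Y_0$ is a cover. Realization commutes with finite products, so $|\nabla H_\bullet|=\nabla Y_0$. Descent in an $\infty$-topos [HTT, 6.1.3.9] now gives
$$G_k\simeq Y\times_{\nabla Y_0}\nabla H_k. \tag{1}$$

In particular, $X$ is the base change of $Y$ along $\nabla X_0\to\nabla Y_0$, which is a levelwise cover between Segal $J$-objects. Each Segal map or constancy map of $Y$ thus pulls back, along a cover, to the corresponding map of $X$. This proves (a). Part (b) follows from $(**)$.

For (c), equation (1) gives
$$\mathsf{Iso}(G_k/B)\simeq\mathsf{Iso}(Y/B)\times_{Y_0\times Y_0}(H_k\times H_k).$$
Colimits are universal, so $|\mathsf{Iso}(G_\bullet/B)|\simeq\mathsf{Iso}(Y/B)$.

Define a presheaf $T$ on the category $\mathsf F$ of nonempty finite sets by
$$T(P)=X(\nabla P)\times_{B(\nabla P)}B_0.$$
Then $H_k=T([k])$. The objects $G_k$ and $Q_k$ agree when the $N$-variables are $[0]$, and $\nabla$ preserves products. Hence $\mathsf{Iso}(G_k/B)=T(\{0,1\}\times[k])$. The map in (c) is therefore the map
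$$|T([\bullet])|\longrightarrow|T(\{0,1\}\times[\bullet])| \tag{2}$$
induced by projection. It is a map over $\mathrm{colim}_{\mathsf F^{\mathrm{op}}}T$.

For every $P\in\mathsf F$, the functor $\Delta^{\mathrm{op}}\to\mathsf F^{\mathrm{op}}$ given by $[k]\mapsto P\times[k]$ is final. Indeed, its comma category at $P'$ is, up to opposites, the category of simplices of the codiscrete simplicial set on $\mathrm{Hom}(P,P')$, and this is weakly contractible. So both sides of (2) map by equivalences to $\mathrm{colim}\,T$. ∎

We next apply this construction to cells of any type.

**Proposition 2.4.** *For each ideal $S\subsetneq I$, there is an endofunctor $L_S$ of $\mathsf{Seg}_I$ with a natural map $X\to L_SX$. This map is $S$-surjective, and it is $R$-Cartesian for all ideals $R\ne S$. Its target is $S$-univalent.*

*Proof.* Let $J=I\setminus S$. For $\mathbf a\in\Delta^S$, put $\mathrm{sk}\,\mathbf a=\bigcup_{i\in S}\Delta[\mathbf a]^{\{i\}}$, in the notation of the proof of Lemma 2.1(a). This subobject of $\Delta[\mathbf a]$ is functorial in $\mathbf a$. It equals $\Delta[\mathbf a]$ if some $a_i=0$, and it equals $\partial c_S$ if all $a_i=1$.

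Define Segal $J$-objects
$$X_{\mathbf a}=X(\Delta[\mathbf a]\boxtimes-),\qquad B_{\mathbf a}=X(\mathrm{sk}\,\mathbf a\boxtimes-),\qquad Y_{\mathbf a}=\Lambda(X_{\mathbf a}/B_{\mathbf a}).$$
They assemble into maps of $I$-simplicial objects $X\to Y\to B$. Both maps are equivalences wherever some $a_i=0$. We set $L_SX=Y$.

*The Segal conditions.* In the $J$-variables, these hold by Proposition 2.3(a). Let $i\in S$. We have
$$B_{\mathbf a}=\lim_{\emptyset\ne U\subset S}X(\Delta[\mathbf a]^U\boxtimes-),$$
and each term is Segal in $a_i$. So $B$ is Segal in $a_i$, and hence so is each $G_k$. At $a_i=0$, the simplicial object $G_\bullet$ is constant. Realization commutes with fiber products over a constant base, so $Y$ is Segal in $a_i$.

*Constancy.* Let $i<j$. If $i\in S$, then $Y$ agrees with $X$ where $p_i=0$. If $i\notin S$, then $i,j\in J$ and Proposition 2.3(a) applies.

*Cells.* If $R\not\supset S$, then $X\to Y$ is an equivalence on every face of $c_R$, so it is $R$-Cartesian. Suppose that $R\supset S$. The map $f\colon X\to Y$ is an equivalence on $\partial c_S\boxtimes-$. Therefore $f_R=g_{R\setminus S}$, where $g$ is the map $X(c_S\boxtimes-)\to Y(c_S\boxtimes-)$. Apply Proposition 2.3(b).

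*Univalence.* We have
$$Y(\partial c_S\boxtimes-)\simeq B(\partial c_S\boxtimes-)\simeq X(\partial c_S\boxtimes-)=B(c_S\boxtimes-).$$
This identifies the boundary map of $Y(c_S\boxtimes-)$ with its structure map to $B(c_S\boxtimes-)$. So $S$-univalence of $Y$ is the statement of Proposition 2.3(c). ∎

### 2.3. Proof of Theorem 0.6

**Part (1).** List the proper ideals as $S_1,\dots,S_r$, in order of nonincreasing cardinality. Put $L=L_{S_r}\cdots L_{S_1}$. The natural map $\eta\colon X\to LX$ is a composite of trivial fibrations, so it is a trivial fibration.

If $a<b$, then $S_b$ does not contain $S_a$. The $b$-th map in the composite is thus $R$-Cartesian for every $R\supset S_a$. By Lemma 2.2(b), it preserves $S_a$-univalence. Hence $LX$ is univalent.

Next, a trivial fibration $f$ between univalent objects is an equivalence. Indeed, descending induction with Lemma 2.2(a) shows that each cover $f_S$ is a monomorphism, and so an equivalence. Ascending induction with Lemma 1.2 then shows that each $f|_S$ is an equivalence, being a Cartesian morphism over an equivalence.

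Now let $f$ be any trivial fibration. Since $Lf\circ\eta\simeq\eta\circ f$, Lemma 1.1(d) shows that $Lf$ is a trivial fibration. So $Lf$ is an equivalence. In particular, $L\eta_X$ and $\eta_{LX}$ are equivalences. By [HTT, 5.2.7.4], $L$ is a localization, and its image is $\mathsf{Cat}_I$.

Finally, a trivial fibration $X\to C$ with univalent target induces $LX\simeq LC\simeq C$. The converse holds because $\eta$ is a trivial fibration.

**Part (2).** Let $G_\bullet$ be a groupoid object in $\mathcal X$, and let $Z$ be its realization in the ambient $\infty$-topos. Regard $Z$ as a constant Segal $I$-object. It is univalent, because each $E_M$ is weakly contractible.

Put $X=Z\times_{\nabla Z}\nabla G_0$, where $\nabla$ refers to the minimal elements of $I$. Each value of $X$ is a finite nonempty fiber power of $G_0$ over $Z$, and so is a term of $G_\bullet$. Thus $X$ takes values in $\mathcal X$. By $(**)$, the map $X\to Z$ is a trivial fibration.

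By hypothesis, there is also a trivial fibration $X\to C$ with $C$ univalent and valued in $\mathcal X$. Part (1), applied to the $\infty$-topos, gives $Z\simeq C_0\in\mathcal X$. Hence $G_\bullet$ is effective in $\mathcal X$. ∎

**Observation 2.5.** A morphism $f$ in $\mathsf{Seg}_I$ is $I$-surjective (respectively, $I$-Cartesian) if and only if $Lf$ is. To see this, apply Lemma 1.1(c) and (d) to $\eta\circ f\simeq Lf\circ\eta$.

## 3. Using the completion to prove the main results

For a functor $F\colon\mathcal B\to\mathcal A$, write $\mathcal A\downarrow\mathcal B$ for the $\infty$-category of triples $(a,b,a\to Fb)$.

### 3.1. Proof of Theorem 0.10

**Lemma 3.1.** *For finite $I$, the functor*
$$\Psi\colon\mathsf{Seg}_I\longrightarrow\mathsf{Seg}_{\partial I}\downarrow\mathsf{Cat}_I,\qquad X\mapsto(\partial X,\ LX,\ \partial X\to\partial LX)$$
*is fully faithful. Its image consists of the triples whose map is $R$-surjective for every proper ideal $R$.*

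*Proof.* By Theorem 0.6, the functor $X\mapsto\eta_X$ identifies $\mathsf{Seg}_I$ with the full subcategory of its arrow category spanned by the trivial fibrations with univalent target. By Lemma 1.2, the $I$-Cartesian arrows with univalent target form the $\infty$-category $\mathsf{Seg}_{\partial I}\downarrow\mathsf{Cat}_I$. The stated surjectivity picks out the trivial fibrations among them. ∎

Now let $I$ be arbitrary, and let $\mathcal K\subset\mathcal J(I)$ be downward closed. View an object of $\mathsf{Seg}_{\mathcal K}$ as a coCartesian section of $\mathsf{Seg}_\bullet$ over $\mathcal K^{\mathrm{op}}$. We use three further $\infty$-categories.

- $\mathsf{Pre}_{\mathcal K}$ consists of the lifts $C\colon\mathrm{sd}\,\mathcal K\to\mathsf{Seg}_\bullet$ of $\min$ that satisfy (F1) and (F2).
- $\mathsf{fCat}_{\mathcal K}\subset\mathsf{Pre}_{\mathcal K}$ consists of those that also satisfy (F3).
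- $\mathcal Q_{\mathcal K}$ consists of triples $(X,C,\theta)$. Here $X\in\mathsf{Seg}_{\mathcal K}$, $C\in\mathsf{Pre}_{\mathcal K}$, and $\theta\colon X\circ\min\to C$ is a map of lifts that is a trivial fibration at every one-element chain.

**Claim.** *The projection $\mathcal Q_{\mathcal K}\to\mathsf{Seg}_{\mathcal K}$ is an equivalence. The resulting functor $\Phi_{\mathcal K}\colon\mathsf{Seg}_{\mathcal K}\to\mathsf{Pre}_{\mathcal K}$ is fully faithful, with image $\mathsf{fCat}_{\mathcal K}$.*

The theorem is the case $\mathcal K=\mathcal J(I)$.

*Reduction to finite $I$.* For each simplex in the nerve of $\mathrm{sd}\,\mathcal K$, there is a least $S$ such that the simplex lies in $\mathrm{sd}\,\mathcal J(S)$. Hence $\mathrm{sd}\,\mathcal K=\mathrm{colim}_{S\in\mathcal K}\,\mathrm{sd}\,\mathcal J(S)$. Each defining condition above concerns a single $\mathcal J(S)$. So each $\infty$-category in the Claim is the limit, over $S\in\mathcal K$, of its counterparts for $\mathcal J(S)$.

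It therefore suffices to treat $\mathcal K=\mathcal J(I)$ with $I$ finite. We induct on the cardinality of $I$. For $I=\emptyset$, all four $\infty$-categories are $\mathcal X$. For the inductive step, the preceding paragraph lets us assume the Claim for $\partial I$.

*Decomposing $\mathsf{Pre}_{\mathcal K}$.* Sort the chains according to whether they contain $I$. This gives a pushout of nerves
$$\mathrm{sd}\,\mathcal K=\bigl(\mathrm{sd}\,\partial I\times[1]\bigr)\amalg_{\mathrm{sd}\,\partial I\times\{1\}}(\mathrm{sd}\,\partial I)^{\triangleleft},$$
whose cone point is the chain $\{I\}$.

On the cylinder, an object $C\in\mathsf{Pre}_{\mathcal K}$ gives a morphism $u\colon C'\to C''$ in $\mathsf{Pre}_{\partial I}$, where $C'_\sigma=C_\sigma$ and $C''_\sigma=C_{\sigma,I}$. On the cone, it gives an object $C_I\in\mathsf{Cat}_I$ and a map $\theta''\colon\partial C_I\circ\min\to C''$.

The remaining instances of (F2), those with $\sigma=\{I\}$, say exactly that $(\partial C_I,C'',\theta'')$ lies in $\mathcal Q_{\partial I}$. By induction, the pair $(C'',\theta'')$ is determined by $C_I$, and $C''=\Phi_{\partial I}(\partial C_I)$. Thus
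$$\mathsf{Pre}_{\mathcal K}\simeq\mathsf{Pre}_{\partial I}\downarrow\mathsf{Cat}_I,$$
where the comma category is formed along $\Phi_{\partial I}\circ\partial$.

*Decomposing $\mathcal Q_{\mathcal K}$.* The lift $X\circ\min$ is constant in the $[1]$-direction of the cylinder. It carries the edges out of the cone point to coCartesian edges. So a map $\theta$ out of it consists of:

- a map $\theta_I\colon X\to C_I$;
- a map $\theta'\colon\partial X\circ\min\to C'$;
- a homotopy between the two resulting maps to $C''$.

An object of $\mathcal Q_{\mathcal K}$ is therefore a trivial fibration $\theta_I$ with univalent target, together with a morphism
$$(\partial X,C',\theta')\longrightarrow(\partial C_I,C'',\theta'')$$
of $\mathcal Q_{\partial I}$ lifting $\partial\theta_I$. By induction, $\mathcal Q_{\partial I}\to\mathsf{Seg}_{\partial I}$ is an equivalence, so this lift is no additional data. By Theorem 0.6, $\theta_I$ is determined by $X$. Hence $\mathcal Q_{\mathcal K}\simeq\mathsf{Seg}_I$.

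*Conclusion.* Under these identifications, $\Phi_{\mathcal K}$ is the composite
$$\mathsf{Seg}_I\xrightarrow{\ \Psi\ }\mathsf{Seg}_{\partial I}\downarrow\mathsf{Cat}_I\xrightarrow{\ \Phi_{\partial I}\ }\mathsf{Pre}_{\partial I}\downarrow\mathsf{Cat}_I. \tag{3}$$
Both functors are fully faithful.

A triple $(C',C_I,u)$ is in the image of the second functor exactly when $C'$ satisfies (F3). In that case $u=\Phi_{\partial I}(v)$ for a unique $v\colon Z\to\partial C_I$. By Lemma 3.1, the triple is in the image of the composite exactly when $v$ is $R$-surjective for every proper ideal $R$. By Observation 2.5, this holds exactly when each map
$$L(v|_R)=u_R\colon C_R\longrightarrow C_{R,I}$$
is $R$-surjective. These are the remaining instances of (F3). ∎

### 3.2. Proof of Corollary 0.11

The case $n=\omega$ follows from the finite cases by passing to the limit. So let $n$ be finite.

Let $\Gamma_n$ be the $\infty$-category of all sequences $C_0\to\dots\to C_n$ with $C_i\in\mathsf{Cat}_i$. By Example 0.5(1), restriction preserves univalence. It is right adjoint to the inclusion $\mathsf{Cat}_i\subset\mathsf{Cat}_n$. Hence $\Gamma_n\simeq\Gamma_{n-1}\downarrow\mathsf{Cat}_n$, where the comma category is formed along $C\mapsto(C_{\le i})_{i<n}$.

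The functor $\Phi'_n\colon X\mapsto(L(X_{\le i}))_i$ therefore factors as in (3):
$$\mathsf{Seg}_{\langle n\rangle}\xrightarrow{\ \Psi\ }\mathsf{Seg}_{\langle n-1\rangle}\downarrow\mathsf{Cat}_n\xrightarrow{\ \Phi'_{n-1}\ }\Gamma_{n-1}\downarrow\mathsf{Cat}_n.$$
The argument following (3) applies unchanged. It shows inductively that $\Phi'_n$ is fully faithful, and that its image consists of the sequences in which $C_i\to(C_j)_{\le i}$ is $\langle i\rangle$-surjective for all $i<j$.

This image contains every sequence satisfying the stated connectivity. Conversely, let $C=\Phi'_nX$. Both $X_{\le i}\to C_i$ and $X_{\le i}\to(C_j)_{\le i}$ are cellwise surjective. By Lemma 1.1(d), so is $C_i\to(C_j)_{\le i}$. This says that $C_i\to C_j$ is $i$-connective.

For spaces, each $T\in\Theta_n$ is univalent. So $X(T)\simeq\mathrm{Map}\bigl((T_{\le i})_i,\Phi'_nX\bigr)$, which identifies the inverse. ∎

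### 3.3. Proof of Corollary 0.12

By Example 0.2, $\mathsf{Shv}(\Theta_n;\mathsf{Cat}_k)$ is a full subcategory of $\mathsf{Seg}_I$. Completeness is preserved by limits, so it can be tested on cells. Thus $X$ lies in this subcategory if and only if:

> **(i)** for all $j$ and all $i<k$, the Segal object $X(c_{S_{ij}}\boxtimes-)$, in the direction $i+1\in\langle k\rangle$, is complete.

We claim that this is equivalent to:

> **(ii)** for all $j$ and all $i<k$, the restriction $X|_{S_{kj}}$ is $S_{ij}$-univalent.

The object $X(\partial c_{S_{ij}}\boxtimes-)$ is a limit indexed by the proper faces of $c_{S_{ij}}$. A face that omits a direction of $\langle i\rangle$ contributes a constant object. Any other proper face contributes $X(c_{S_{ij'}}\boxtimes-)$ for some $j'<j$. Inducting on $j$ under either hypothesis, we may therefore assume that this limit is complete. Then $\mathsf{Iso}_{S_{ij}}(X|_{S_{kj}})=X(c_{S_{ij}}\boxtimes E)$, so the two conditions agree at $j$.

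Apply Lemma 2.2 to $\eta_j\colon X|_{S_{kj}}\to L(X|_{S_{kj}})$, with descending induction on $i$. It shows that (ii) is equivalent to:

> **(iii)** for all $j$ and all $i<k$, the map $\eta_j$ is $S_{ij}$-Cartesian.

The map $\eta_j$ is cellwise surjective. So (iii) says that each $\eta_j|_{S_{ij}}$ is a trivial fibration. By Theorem 0.6 and Observation 2.5, this holds if and only if $L(\eta_j|_{S_{ij}})$ is an equivalence. This last map is $C_{S_{ij}}\to C_{S_{ij},S_{kj}}$ for $C=\Phi X$, which proves the first assertion.

Now let $n=1$. Adjoin the ideals $S_{01},\dots,S_{k1}$ to $\mathcal J(S_{k0})$ one at a time. This factors $\mathsf{Seg}_I\to\mathsf{Seg}_{S_{k0}}$ into base changes of the functors $\mathsf{Seg}_{S_{i1}}\to\mathsf{Seg}_{\partial S_{i1}}$. By Lemma 1.2, it is a Cartesian fibration whose Cartesian morphisms are the maps that are $S_{i1}$-Cartesian for all $i$.

So $X$ satisfies (i) exactly when $V=X|_{S_{k0}}$ is univalent and $X\to LX$ is Cartesian for this fibration. The proof of Lemma 3.1 now gives the second assertion. ∎

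### 3.4. Proof of Theorem 0.14

**Part (1).** Consider the functors $\mathsf{Shv}(\Theta_n)\to\mathsf{Cat}_i$ given by $X\mapsto L(X_{\le i})$. Each is a left adjoint, by Lemma 1.2 and Theorem 0.6. They are jointly conservative by Corollary 0.11. Since $\mathsf{Shv}(\Theta_n)$ is cocomplete, they preserve and jointly detect colimit diagrams. On $\mathsf{Cat}_n$ they agree with the functors $(-)_{\le i}$, and this proves (1).

**Part (2).** Corollary 0.11 identifies the restricted Yoneda functor with
$$\rho\colon\mathsf{Shv}(\Theta_n)\longrightarrow\mathsf{PShv}(\mathsf{Cat}_n),\qquad \rho X(C)=\mathrm{Map}_{\mathsf{Shv}(\Theta_n)}(C,X).$$
By (1), each $\rho X$ sends gaunt colimit diagrams to limit diagrams.

For $C\in\mathsf{Cat}_n$, the tautological cocone from $(\Theta_n)_{/C}$ to $C$ is a colimit diagram of presheaves on $\Theta_n$. It is therefore a colimit diagram of Segal sheaves, and so it is gaunt by (1). Hence any presheaf $F$ on $\mathsf{Cat}_n$ that sends gaunt colimit diagrams to limit diagrams is right Kan extended from $\Theta_n$.

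Taking $F=\rho X$ shows that $\rho$ is right Kan extension along a fully faithful functor. Thus $\rho$ is fully faithful.

Finally, Segal covers are colimit diagrams in $\mathsf{Shv}(\Theta_n)$, so they are gaunt by (1). The restriction to $\Theta_n$ of any such $F$ is therefore a Segal sheaf $X$, and $F\simeq\rho X$. ∎
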